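# Hermite and infinitely divisible limits of wavelet scalograms under long-range dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Gaussian sequence with memory parameter $d\in(0,1/2)$. We determine the asymptotic behavior of the wavelet scalogram of $G(X)$ for every function $G$ with finite variance, every Hermite rank and every relative growth of the scale and the number of coefficients. We also treat regularly varying tails with infinite variance. The scalogram behaves like the sum of three independent terms: a combination of Hermite variables, a Gaussian vector, and a weighted sum of independent copies of $G^2(X_0)$. Its possible univariate limits are exactly the sums of a combination of Hermite variables and an independent infinitely divisible variable without negative jumps. Clausel, Roueff, Taqqu and Tudor proved limit theorems for a class of entire functions $G$. We show that their conclusions hold for all sample sizes if and only if $G(X_0)$ has a weak moment of order $4/(1+2d)$ or $1/d$, according to the pattern of its Hermite coefficients. Below these thresholds, stable limits appear.

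## 1. Introduction

Let $X=\{X_t\}_{t\in\mathbb Z}$ be a stationary Gaussian sequence with mean $0$, variance $1$ and covariance $\rho(t)=\int_{-\pi}^{\pi}e^{it\lambda}f(\lambda)\,d\lambda$, where
$$f(\lambda)=|1-e^{-i\lambda}|^{-2d}f^*(\lambda),\qquad 0<d<1/2. \tag{1.1}$$
The function $f^*$ is bounded, and it is continuous and positive at the origin. One observes a sequence $Y$ whose $K$-th difference is $(\Delta^KY)_t=G(X_t)$. Its wavelet coefficients at scale $\gamma_j$ and its scalogram are
$$\mathbf W_{j,k}=\sum_t\mathbf h_j(\gamma_jk-t)Y_t,\qquad \mathbf S_{n_j,j}=\frac1{n_j}\sum_{k=0}^{n_j-1}\mathbf W_{j,k}^2 .$$
Wavelet estimators of the memory parameter are functions of the scalogram, so one needs its limit law as $\gamma_j$ and $n_j$ tend to infinity.

The answer involves the Hermite coefficients $c_q=\mathbb E[G(X_0)H_q(X_0)]$ and the Hermite rank $q_0=\min\{q\ge1:c_q\ne0\}$. The limit is Gaussian for linear $G$ [14]. It is Rosenblatt for $G=H_q$ with $2\le q<1/(1-2d)$ [7]; see also [3]. Our starting point is the paper [6] of Clausel, Roueff, Taqqu and Tudor. For two classes of functions, they showed that the limit depends on the growth of $n_j$ relative to $\gamma_j$ and can be a Hermite variable of order greater than two. Clausel, Roueff and Taqqu [8] then gave a growth condition under which the first Hermite term determines the limit. Both papers assume that $q_0<1/(1-2d)$ and that
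$$c_q=O\big((q!)^de^{-\lambda q}\big)\quad\text{for every }\lambda>0. \tag{1.2}$$
Condition (1.2) forces $G$ to be entire and $G(X_0)$ to have moments of all orders.

We remove both assumptions. When $G(X_0)$ has only two moments, the scalogram need not have a variance, and its limit need not lie in a finite Wiener chaos. We obtain:

- a description of the scalogram for every $G$ with finite variance and in every regime (Theorem 3.1);
- the exact set of univariate limit laws (Theorem 3.2);
- the necessary and sufficient replacement for (1.2) in the theorems of [6] (Theorem 3.3);
- the transition to stable limits for regularly varying tails (Theorem 3.4).

Two restrictions remain. Our filters must be localized at their own scale, which is slightly more than [6] requires and holds for the usual compactly supported wavelets. Functions with infinite variance are covered only under Assumption A(ii)(b) below.

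The closest work on heavy tails is that of Sly and Heyde [17]. For partial sums of regularly varying functions of $X$, they obtained Hermite limits, stable limits, and independent sums of the two. We borrow their use of hypercontractivity to separate large values. For sample autocovariances of linear processes, stable and Rosenblatt limits compete in [11]. Our moment estimates are in the tradition of [18, 1, 2], and a truncated square is split into low and high chaoses in [13]. The independence argument of Section 6.2 uses noise sensitivity, an idea from [4].

Section 2 sets up the notation and Section 3 states the results. Section 4 decomposes the scalogram, Section 5 bounds the remainders and Section 6 studies the leading terms. The theorems are proved in Section 7, using the technical lemmas of Section 8. The appendices collect facts on Wiener chaos and on the filters.

## 2. Long-range dependence and the multidimensional wavelet scalogram

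Write $n=n_j$, $\gamma=\gamma_j$ and
$$N=n\gamma,\qquad D=1-2d .$$
Limits are taken as $j\to\infty$, inequalities are meant for large $j$, and $C,c$ denote positive constants. Two tight sequences *merge* if, along any subsequence on which one converges in law, the other has the same limit.

For a function $g$, put $\|g\|_p=\|g(X_0)\|_p$, $\mathbb Eg=\mathbb Eg(X_0)$ and $c_q(g)=\mathbb E[gH_q]$. We say that $g$ has *rank at least $L$* if $c_0(g)=\dots=c_{L-1}(g)=0$. The projections on Wiener chaoses are denoted by $\Pi_q$, $\Pi_{<L}$ and $\Pi_{\ge L}$.

The filters have $m$ components, and products of vectors are taken componentwise. By Appendix B, $\gamma^{-K}\mathbf W_{j,k}=\mathbf W_k(G)$, where
$$\mathbf W_k(g)=\sum_t\mathbf a_k(t)g(X_t),\qquad \mathbf a_k(t)=\mathbf a(t-\gamma k).$$
Here $\mathbf a$ depends on $j$, is supported in $[-A\gamma,A\gamma]$ for a fixed $A\ge1$, and satisfies
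$$|\mathbf a|\le C\gamma^{-1/2},\qquad \sum_t\mathbf a(t)=0,\qquad \gamma^{1/2}\mathbf a(\lfloor\gamma x\rfloor)\to\boldsymbol\psi(x)\ \text{ in }L^2(\mathbb R). \tag{2.1}$$
Let $I_k=\{t:|t-\gamma k|\le A\gamma\}$ and $T=\bigcup_{0\le k<n}I_k$. Sums over $k$ run from $0$ to $n-1$. Set
$$\mathbf S(g,h)=\frac1n\sum_k\mathbf W_k(g)\mathbf W_k(h),\qquad \mathbf w_t=\frac1n\sum_k\mathbf a_k(t)^2,\qquad \|\mathbf a\|^2=\sum_t\mathbf a(t)^2 .$$
Then $|\mathbf w_t|\le C/N$ and $|T|\le CN$. For any bilinear map we abbreviate $(g,g)$ to $(g)$. Our object is $\mathbf S_j=\mathbf S(G)=\gamma^{-2K}\mathbf S_{n_j,j}$.

Three ingredients describe its limit. The first is the family of coefficients
$$\mathbf b_r(g,h)=\|\mathbf a\|^2\frac{c_r(gh)}{r!}+\sum_{s\ne t}\mathbf a(s)\mathbf a(t)\sum_{p\ge0}\chi_{r,p}(g,h)\rho(s-t)^p, \tag{2.2}$$
where
$$\chi_{r,p}(g,h)=\sum_{u+u'=r}\frac{c_{u+p}(g)\,c_{u'+p}(h)}{p!\,u!\,u'!}.$$
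In particular, $\mathbf b_0(g)=\mathbb E\mathbf S(g)$.

The second is the covariance matrix that $\mathbf S(g)$ would have if the wavelet coefficients were Gaussian:
$$\Gamma_j(g)_{\ell,\ell'}=\frac2{n^2}\sum_{k,k'}\operatorname{Cov}\big(W_{\ell,k}(g),W_{\ell',k'}(g)\big)^2 .$$

The third is the family of Hermite variables. For $rD<1$, let
$$Z_r=\int''_{\mathbb R^r}\frac{e^{i(u_1+\dots+u_r)}-1}{i(u_1+\dots+u_r)}\prod_{i}|u_i|^{-d}\,d\widehat W(u_1)\cdots d\widehat W(u_r),$$
with the same Gaussian measure $\widehat W$ for all $r$, and put $\tau_r=(f^*(0)N^{-D})^{r/2}$. Their discrete versions are the averages of Wick powers
$$Z_{j,r}=\frac1n\sum_k:\!\overline X_k^{\,r}\!:\,,\qquad \overline X_k=\frac1\gamma\sum_{0\le t<\gamma}X_{\gamma k+t}.$$
If $r=1/D$ is an integer, we let $Z_r$ be standard normal and independent of $\widehat W$, and put $\tau_r=\|Z_{j,r}\|_2$.

## 3. Main results

**Assumptions A.**

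(i) $X$ satisfies (1.1).

(ii) One of the following holds:

- (a) $0<\operatorname{Var}G(X_0)<\infty$;
- (b) $\mathbb EG^2=\infty$ and $\mathbb P(|G|>x)$ is regularly varying with index $-\kappa$, where $0<\kappa\le2$. If $\kappa=2$, then also $q_0D<1$.

(iii) The filters satisfy (W-a)–(W-d) of Appendix B, and $n_j\to\infty$.

In case (b) with $\kappa\le1$, we set $c_q=0$ for all $q$ and $q_0=\infty$.

### 3.1. $G$ has an arbitrary Hermite expansion

Choose a truncation level $\beta=\beta_j$ such that
$$N\,\mathbb E\min(G^4/\beta^2,1)\asymp1. \tag{3.1}$$
Put $G_j=G1_{\{G^2\le\beta\}}$ and $\boldsymbol\mu_j=\mathbb E\mathbf S(G_j)$. Let $\mathcal N_j$ be centered Gaussian with covariance $\Gamma_j(G_j)$, and let $\xi_t$ be independent standard normal variables. Take $(Z_r)$, $\mathcal N_j$ and $(\xi_t)$ independent, and define
$$\widetilde{\mathbf S}_j=\boldsymbol\mu_j+\sum_{1\le r\le1/D}\mathbf b_r(G_j)\tau_rZ_r+\mathcal N_j+\mathbf U_j,\qquad \mathbf U_j=\sum_t\mathbf w_t\big(G^2(\xi_t)-\mathbb EG_j^2\big).$$
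The corresponding scale is
$$\sigma_j=\sum_{1\le r\le 1/D}|\mathbf b_r(G_j)|\tau_r+\frac{v_j}{\sqrt n}+\frac\beta N,\qquad v_j=|\boldsymbol\mu_j| .$$

**Theorem 3.1.** *Suppose that Assumptions A hold, and let $s_j>0$ and $\mathbf m_j\in\mathbb R^m$ be arbitrary. Then $(\mathbf S_j-\mathbf m_j)/s_j$ converges in law if and only if $(\widetilde{\mathbf S}_j-\mathbf m_j)/s_j$ does. In that case the limits coincide and $\sigma_j=O(s_j)$. The same holds along any subsequence.*

**Theorem 3.2.** *(a) Under Assumptions A, every limit in law of $(\mathbf S_j-\mathbf m_j)/s_j$ along a subsequence has the form*
$$\sum_{1\le r<1/D}\mathbf z_rZ_r+\mathbf U, \tag{3.2}$$
*where $\mathbf z_r\in\mathbb R^m$ and $\mathbf U$ is infinitely divisible, independent of $(Z_r)$, with Lévy measure carried by $[0,\infty)^m$.*

*(b) Let $m=1$ and take the Haar filters. There exist a function $G$ with finite variance and sequences $(n_j)$, $(s_j)$ such that every law of the form (3.2) is such a limit, for a suitable centering.*

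The proofs are in Sections 7.1 and 7.2. Part (b) is modeled on Doeblin's universal laws [10, XVII.9].

### 3.2. $G$ has a weak moment

Let $q_*=\inf\{q\ge1:c_qc_{q+1}\ne0\}$ and $\bar q=\inf\{q\ge2:c_q\ne0\}$. We say that $G$ is

- of *type I* if $q_*D<1$, and then we put $\kappa_*=4/(1+2d)$;
- of *type II* if $q_*=\infty$ and $\bar qD<1$, and then we put $\kappa_*=1/d$.

In both cases $2<\kappa_*<4$. The functions of [6, Theorem 3.1] are of type I, and those of [6, Theorems 3.3 and 3.5] are of type II. Type I also contains the generic case $c_1c_2\neq0$, for every $d$.

With the constants $\mathbf L_p$ and $\Gamma$ of [6], recalled in Appendix B, set $\mathbf T(p,r)=f^*(0)^p\,\mathbf L_p\,\gamma^{1-pD}\tau_rZ_r$ and
$$\mathbf M_j=c_1^2\frac{\gamma^{2d}}{\sqrt n}\mathcal N+\frac{2c_{q_*}c_{q_*+1}}{q_*!}\mathbf T(q_*,1)+\Big[\frac{2c_1c_{\bar q}}{(\bar q-1)!}\mathbf T(1,\bar q-1)+\frac{c_{\bar q}^2}{(\bar q-1)!}\mathbf T(\bar q-1,2)\Big].$$
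Here $\mathcal N\sim\mathcal N(0,\Gamma)$ is independent of $(Z_r)$. The second term is omitted if $q_*=\infty$, and the bracket is omitted if $q_*=1$. Let $u_j=\|\mathbf M_j\|_2$.

**Theorem 3.3.** *Suppose that Assumptions A hold, with $G$ of finite variance and of type I or II. Then $(\mathbf S_j-\mathbb E\mathbf S_j)/u_j$ and $\mathbf M_j/u_j$ merge for every sequence $n_j\to\infty$ if and only if*
$$\sup_{x>0}x^{\kappa_*}\,\mathbb P(|G(X_0)|>x)<\infty. \tag{3.3}$$
*If (3.3) fails, there are sequences $(n_j)$, growing as fast as one wishes, for which no centering makes $\mathbf S_j/u_j$ tight.*

**Remark.** Each case of Theorems 3.1, 3.3 and 3.5 of [6] is a regime in which one term of $\mathbf M_j$ dominates. Thus (3.3) is exactly what should replace (1.2) in these theorems. The boundary regimes are covered too, including those left open in Remarks 3.4 and 3.6 of [6].

### 3.3. $G$ has regularly varying tails

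Let $\mathbf w(x)=\sum_{k\in\mathbb Z}\boldsymbol\psi(x-k)^2$. For $0<\kappa<4$, define a $\kappa/2$-stable vector $\mathbf U$, independent of $\mathbf M_j$, by
$$\log\mathbb Ee^{i\langle\theta,\mathbf U\rangle}=\int_0^1\!\!\int_0^\infty\Big(e^{iy\langle\theta,\mathbf w(x)\rangle}-1-iy\langle\theta,\mathbf w(x)\rangle1_{\{y\le1\}}\Big)\frac{\kappa\,dy\,dx}{2y^{1+\kappa/2}} .$$

**Theorem 3.4.** *Suppose that Assumptions A hold and that $\mathbb P(|G|>x)$ is regularly varying with index $-\kappa$, where $0<\kappa<4$. Choose $\beta$ so that $N\mathbb P(G^2>\beta)\to1$. If $\kappa>1$, assume that $G$ is of type I or II. If $\kappa\le1$, put $\mathbf M_j=0$. Then*
$$\frac{\mathbf S_j-\boldsymbol\mu_j}{u_j+\beta/N}\qquad\text{and}\qquad\frac{\mathbf M_j+(\beta/N)\mathbf U}{u_j+\beta/N}$$
*merge. If $\kappa>2$, one may replace $\boldsymbol\mu_j$ by $\mathbb E\mathbf S_j$ and $\mathbf U$ by $\mathbf U-\mathbb E\mathbf U$.*

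Theorems 3.3 and 3.4 are proved in Section 7.3.

**Examples.**

1) Let $G(x)=\operatorname{sign}(x)|x|^{-1/\kappa}$ with $\kappa>2$, and let $d>1/3$. This function is odd and $c_1c_3\ne0$. The conclusions of [6, Theorem 3.3] hold for all $(n_j)$ exactly when $\kappa\ge1/d$.

2) Let $G(x)=\mathbb P(X_0>x)^{-1/\kappa}$ with $1<\kappa<4$, so that $G(X)$ has Pareto marginals. As $G$ is increasing and convex, $q_*=1$. If $\gamma\asymp N^\vartheta$ with $0<\vartheta<1$, the limit is stable or Gaussian according as $2/\kappa$ is larger or smaller than $1/2+2d\vartheta+\max(\vartheta/2,d)$. In the case of equality, both components are present.

## 4. The basic decomposition

We drop bold face when working with one component. Put
$$\omega_p(x)=\sum_{1\le i\le x}i^{-pD},\qquad\omega_p=\omega_p(\gamma),\qquad\omega_\infty=1 .$$
Thus $\omega_p$ has order $\gamma^{1-pD}$, $\log\gamma$ or $1$ according as $pD<1$, $pD=1$ or $pD>1$. Chebyshev's sum inequality gives
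$$\gamma^{-uD}\omega_p\le\gamma^{-1}\omega_u\omega_p\le\omega_{u+p}. \tag{4.1}$$
The middle term is $o(\omega_{u+p})$ if $u,p\ge1$ and $(u+p)D\ge1$.

Fix an integer $p_0>2/D$. By Lemma 8.1,
$$\sum_t|\rho(t)|^{p_0}<\infty,\qquad\rho_*=\sup_{t\ne0}|\rho(t)|<1.$$
Let $\boldsymbol\lambda_p=\sum_{s,t}\mathbf a(s)\mathbf a(t)\rho(s-t)^p$, so that $\boldsymbol\lambda_0=0$. By (B.1),
$$\mathbb EW_0(g)^2\asymp v(g):=\sum_{q\ge1}\omega_q\,c_q(g)^2/q!\,.$$

A large integer $r_0\ge p_0$ is fixed in Proposition 5.3. Define the bilinear remainder $\mathbf V$ by
$$\mathbf S(g,h)=\mathbf b_0(g,h)+\sum_{1\le r\le1/D}\mathbf b_r(g,h)Z_{j,r}+\mathbf V(g,h)+\sum_t\mathbf w_t\,\Pi_{\ge r_0}(gh)(X_t). \tag{4.2}$$
We apply this to $G_j$. The large values $\overline G=G-G_j$ will enter through
$$\mathbf J_j=\sum_t\mathbf w_t\overline G^2(X_t).$$
By (3.1), $\beta\to\infty$ and, for $0<\epsilon\le1$,
$$\mathbb P(G^2>\epsilon\beta)\le C\epsilon^{-2}/N,\qquad\|G_j\|_4^2\le C\beta/\sqrt N. \tag{4.3}$$

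Finally, split $\mathbf b_r=\mathbf b_r^*+\mathbf e_r$, where $\mathbf b_r^*=\sum_{1\le p<p_0}\chi_{r,p}\boldsymbol\lambda_p$. Then
$$\mathbf e_r(g,h)=\|\mathbf a\|^2\Big(\frac{c_r(gh)}{r!}-\sum_{p<p_0}\chi_{r,p}\Big)+\sum_{s\ne t}\mathbf a(s)\mathbf a(t)\sum_{p\ge p_0}\chi_{r,p}\,\rho(s-t)^p. \tag{4.4}$$
Since $|\chi_{r,p}(g,h)|\le C(1+p)^{r/2}\|g\|_2\|h\|_2$, we have
$$\mathbf e_r(g)=\|\mathbf a\|^2c_r(g^2)/r!+O(\|g\|_2^2). \tag{4.5}$$

## 5. Preliminary results

### 5.1. $L^2$ bounds

Let $e_t$ denote $X_t$ viewed as a vector of a Gaussian Hilbert space. Let $\varepsilon_t$ be the corresponding vectors for the spectral density $f_0=|1-e^{-i\lambda}|^{-2d}$. Their covariance $\rho_0(t)$ is proportional to $\Gamma(|t|+d)/\Gamma(|t|+1-d)$, so
$$\rho_0(t)\asymp(1+|t|)^{-D},\qquad|\rho_0(t+1)-\rho_0(t)|\le C(1+|t|)^{-1-D}.$$
Since $f\le Cf_0$, the map $\varepsilon_t\mapsto e_t$ is bounded. In upper bounds for tensor norms we may therefore replace any $e_t$ by $\varepsilon_t$. Schur's test then gives
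$$\Big\|\sum_{t\in I_k}x_te_t^{\otimes p}\Big\|^2\le C\omega_p\sum_tx_t^2 . \tag{5.1}$$

A *flattening* of a tensor is the operator obtained by splitting its factors into two groups. By (5.1), the flattening of $f_k^{(q)}=\sum_ta_k(t)e_t^{\otimes q}$ into $u$ and $q-u$ factors satisfies
$$\|f_k^{(q)}\|_{\rm op}^2\le C\gamma^{-1}\omega_u\omega_{q-u}. \tag{5.2}$$
Both bounds remain valid when some of the factors are $\varepsilon_t$.

**Lemma 5.1.** *Let $r=u+u'\ge1$, let $B$ be supported in $I_0^2$, and put*
$$\Xi_k=\sum_{s,t}B(s,t):\!X_{s+\gamma k}^uX_{t+\gamma k}^{u'}\!:-\,1_{\{rD\le1\}}\Big(\sum_{s,t}B(s,t)\Big):\!\overline X_k^{\,r}\!:\,.$$
*Let $\|B\|_*=\|\sum B(s,t)\,\varepsilon_s^{\otimes u}\otimes\varepsilon_t^{\otimes u'}\|$ and $\|B\|_1=\sum|B(s,t)|$. Then*
$$\Big\|\sum_kx_k\Xi_k\Big\|_2\le C|x|\big(\|B\|_*+\gamma^{-rD/2}\|B\|_1\big).$$

*Proof.* After replacing $e$ by $\varepsilon$, the kernel of $\Xi_k$ is
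$$K_k=\sum_{\mathbf t\in I_0^r}\widetilde B(\mathbf t)\bigotimes_i\varepsilon_{t_i+\gamma k},\qquad\|\widetilde B\|_1\le2\|B\|_1 .$$
Clearly $\|K_k\|\le\|B\|_*+C\gamma^{-rD/2}\|B\|_1$. For $|h|\ge4A$, the function $\prod_i\rho_0(t_i-t_i'-\gamma h)$ on $I_0^{2r}$ is $O((\gamma|h|)^{-rD})$, and its oscillation is $O(\gamma^{-rD}|h|^{-1-rD})$. The first bound is summable in $h$ if $rD>1$. If $rD\le1$, then $\sum\widetilde B=0$ and the second bound applies. Hence
$$\sum_{|h|\ge4A}|\langle K_0,K_h\rangle|\le C\gamma^{-rD}\|B\|_1^2,$$
and Schur's test concludes. ∎

Apply the lemma with $B=\operatorname{diag}(a)$ to the chaoses of order less than $p_0$, and Schur's test to the others. This gives $\|\sum_kx_kW_k(g)\|_2^2\le Cv(g)|x|^2$. Therefore the cross-covariance matrix of $(W_{\ell,k}(g))_k$ and $(W_{\ell',k}(h))_k$ has Hilbert–Schmidt norm at most $C(nv(g)v(h))^{1/2}$, and
$$|\Gamma_j(g)-\Gamma_j(h)|\le Cn^{-1}v(g-h)^{1/2}\big(v(g)+v(h)\big)^{3/2}. \tag{5.3}$$

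For $q,q'\ge1$ and $p\le q\wedge q'$ with $q+q'>2p$, let $V^{(q,q',p)}=n^{-1}\sum_k\Xi_k$, where $u=q-p$, $u'=q'-p$ and $B(s,t)=a(s)a(t)\rho(s-t)^p$. By the product formula (A.2),
$$V(H_q,H_{q'})=\sum_pp!\binom qp\binom{q'}pV^{(q,q',p)}+O_{L^2}(N^{-1/2}), \tag{5.4}$$
the error being the last term of (4.2).

**Lemma 5.2.** *We have $\|V^{(q,q',p)}\|_2=O((\omega_q\omega_{q'}/n)^{1/2})$. If $p\ge1$ and $q\wedge q'\ge1/D$, then $O$ may be replaced by $o$.*

*Proof.* By symmetry, assume $u\ge1$. The tensor defining $\|B\|_*$ is the contraction of
$$\sum_s a(s)\,\varepsilon_s^{\otimes u}\otimes e_s^{\otimes p}\qquad\text{with}\qquad\sum_t a(t)\,e_t^{\otimes p}\otimes\varepsilon_t^{\otimes u'}.$$
By (5.1) and (5.2), $\|B\|_*^2\le C\gamma^{-1}\omega_u\omega_p\omega_{q'}$.

Next, $\|B\|_1\le C\sum_{|t|\le2A\gamma}|\rho(t)|^p$. By Lemma 8.1, and Cauchy–Schwarz when $p=1$, this is $O(\omega_p)$ unless $p=1$ and $D\ge1/2$. Outside this case, $\gamma^{-rD}\|B\|_1^2$ obeys the same bound as $\|B\|_*^2$, and (4.1) concludes.

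In the exceptional case, $\gamma^{-rD}\|B\|_1^2\le C\gamma^{1-rD}\omega_2$. For $r=1$, this has order $\omega_1\omega_2=\omega_q\omega_{q'}$, and $q\wedge q'=1<1/D$. For $r\ge2$ it tends to zero, except when $r=2$ and $D=1/2$. It then has order $\log\gamma$, while $\omega_q\omega_{q'}\ge c\log^2\gamma$. ∎

The next estimate replaces (1.2). It requires no smoothness, and the weight of the $L^4$ norm is small enough for truncated heavy tails.

**Proposition 5.3.** *There exist $\epsilon_0>0$ and $r_0$ such that, with*
$$\|g\|_\gamma=v(g)^{1/2}+\|g\|_2+\gamma^{-1/4-\epsilon_0}\|g\|_4,$$
*one has $\|\mathbf V(g,h)\|_2\le Cn^{-1/2}\|g\|_\gamma\|h\|_\gamma$ for all $g,h\in L^4$.*

*Proof.* Let $\|g\|_\gamma,\|h\|_\gamma\le1$. By interpolation,
$$\|g\|_p,\ \|h\|_p\le\gamma^{(1+4\epsilon_0)(1/2-1/p)},\qquad2\le p\le4. \tag{5.5}$$
Put $F_{st}=g(X_s)h(X_t)$. For $s\ne t$, (A.1) gives $\|F_{st}\|_2\le\|g\|_p\|h\|_p$ with $p=2(1+\rho_*)<4$. We can thus fix $\epsilon_0<1/4$ such that
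$$\|F_{st}\|_2\le\gamma^{1/2-\epsilon_0},\qquad s\ne t. \tag{5.6}$$
Set $\eta'=\epsilon_0/(2p_0)$ and $\eta=\eta'/(4p_0)$, and fix $r_0\ge p_0+2/\eta$.

Cut the Hermite expansions of $g$ and $h$ at $2r_0$ and $5r_0$. These projections are bounded for $\|\cdot\|_\gamma$ by hypercontractivity, so it suffices to treat three cases.

*Case 1: $g$ and $h$ have degree less than $5r_0$.* Use (5.4) and Lemma 5.2. If one of the functions is constant, $V$ reduces to minus the last term of (4.2), which is $O_{L^2}(N^{-1/2})$.

*Case 2: $g$ has degree less than $2r_0$ and $h$ has rank at least $5r_0$.* Then $b_r(g,h)=0$ for $r<r_0$. The last term of (4.2) has norm at most $CN^{-1/2}\|g\|_4\|h\|_4\le Cn^{-1/2}$. It remains to bound
$$nS(g,h)=\sum_{t\in T}R_t\,h(X_t),\qquad R_t=\sum_ka_k(t)W_k(g).$$
By hypercontractivity, $\|R_t\|_4\le C\gamma^{-1/2}$.

Let $\partial_x$ be the Malliavin derivative in the direction $e_x$. Then
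$$\partial_xW_k(H_q)=q\sum_sa_k(s)\rho(s-x)H_{q-1}(X_s).$$
By (5.1), Lemma 8.1 and (4.1), its squared norm is at most $C\gamma^{-1}\omega_2\omega_{q-1}\le C\gamma^{D-1}\omega_2\,\omega_q$. Hence $\|\partial_xR_t\|_4\le C\gamma^{-1/2-\epsilon}$ for some $\epsilon>0$.

Now $\mathbb E[R_tR_{t'}\mid X_t,X_{t'}]$ is a polynomial of degree less than $4r_0$ in $(X_t,X_{t'})$. Its mean is $O(\gamma^{-1})$. By Poincaré's inequality and Lemma 8.1(ii), its standard deviation is $O(\gamma^{-1-\epsilon})$, and so are its nonconstant coefficients. For $i<4r_0$, the function $x^ih(x)$ has rank at least $p_0$, and its $L^2$ norm is $O(\gamma^{\epsilon/2})$ by Hölder's inequality and (5.5). Consequently,
$$|\mathbb E[R_tR_{t'}h(X_t)h(X_{t'})]|\le C\gamma^{-1}|\rho(t-t')|^{p_0}.$$
Summing gives $\|nS(g,h)\|_2^2\le Cn$.

*Case 3: $g$ and $h$ have rank at least $2r_0$.* By (A.2), the coefficients of $\Pi_{<r_0}F_{st}$ are $O(|\rho(s-t)|^{p_0})$ for $s\ne t$. Also $|c_r(gh)|\le C\gamma^{D/2}$ by Hölder's inequality and (5.5). So each $\Pi_rV$ with $1\le r<r_0$ is a finite sum of terms $n^{-1}\sum_k\Xi_k$ with
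$$|B(s,t)|\le C\gamma^{D/2-1}|\rho(s-t)|^{p_0}.$$
For such $B$ we have $\|B\|_1\le C\gamma^{D/2}$ and $\|B\|_*^2\le C\gamma^{D-2}\sum_{s,s'\in I_0}\rho_0(s-s')\le C$. Lemma 5.1 gives the required bound.

The remaining part is $n^{-1}\sum_{s\ne t}\big(\sum_ka_k(s)a_k(t)\big)\Pi_{\ge r_0}F_{st}$. The inner sum is $O(\gamma^{-1})$ and vanishes unless $s\in T$ and $|s-t|\le2A\gamma$. It therefore suffices to prove that, for fixed $s$,
$$\sum_{t,s',t'}\big|\langle\Pi_{\ge r_0}F_{st},\Pi_{\ge r_0}F_{s't'}\rangle\big|\le C\gamma, \tag{5.7}$$
where $0<|s-t|\le2A\gamma$ and $0<|s'-t'|\le2A\gamma$.

Let $\theta$ be the largest absolute correlation between $\{s,t\}$ and $\{s',t'\}$. We have $\sum\theta^{p_0}\le C\gamma^2$. By Lemma 8.2(ii) and (5.6), the terms with $\theta\le\gamma^{-\eta}$ contribute at most $C\gamma^{3-\eta(r_0-p_0)}\le C\gamma$.

For each $(t,t'-s')$, there are $O(\gamma^{\eta p_0})$ values of $s'$ with $\theta>\gamma^{-\eta}$. In these terms we may replace the scalar product by $\mathbb E[F_{st}F_{s't'}]$. Indeed, the difference is $O(|\rho(s-t)\rho(s'-t')|^{p_0})$, which sums to $O(\gamma^{\eta p_0})$. Three possibilities remain.

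- One of the four indices has correlation at most $\gamma^{-\eta}$ with each of the others. Lemma 8.2(ii) with $p=4/3$ bounds the term by $C\gamma^{1-2r_0\eta}\le C\gamma^{-3}$. There are $O(\gamma^3)$ such terms.
- The graph on the four indices whose edges are the correlations above $\gamma^{-\eta'}$ is connected. There are $O(\gamma^{3\eta'p_0})$ such terms, each at most $\gamma^{1-2\epsilon_0}$ by (5.6). Their sum is $O(\gamma)$.
- Otherwise, the indices form two pairs, say $\{s,s'\}$ and $\{t,t'\}$; the other crossing is similar. Correlations exceed $\gamma^{-\eta}$ within the pairs and are at most $\gamma^{-\eta'}$ between them. There are $O(\gamma^{1+\eta'/2})$ such terms. Lemma 8.2(i) with $p$ close to $1$, together with (5.5), bounds each by $|\rho(s-s')\rho(t-t')|^{p_0}+C\gamma^{-\eta'/2}$. Their sum is $O(\gamma)$.

This proves (5.7). ∎

### 5.2. The effect of truncation

For fixed $L$, let $P=\sum_{q<L}c_qH_q/q!$.

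**Lemma 5.4.** *Under Assumptions A:*

*(i) $v_j\asymp\omega_{q_0}+\|G_j\|_2^2$ and $\|G_j\|_\gamma^2=O(\sqrt n\,\sigma_j)$;*

*(ii) $\lim_{L\to\infty}\limsup_j\|G_j-P\|_\gamma^2/(\sqrt n\,\sigma_j)=0$;*

*(iii) $\tau_r|\mathbf b_r^*(G_j)-\mathbf b_r^*(G)|=o(v_j/\sqrt n)$ for $1\le r\le1/D$;*

*(iv) if $1<q_0<1/D$, then $\omega_{q_0}/\sqrt n=o(\sigma_j)$.*

*Proof.* Let $\delta_j=\max_{q<L}|c_q(G_j)-c_q|$, with $L\ge2p_0$. For every $\epsilon>0$,
$$\delta_j\le CN^{-1/2+\epsilon}\|G_j\|_2. \tag{5.8}$$
In case (a), this follows from $|c_q(\overline G)|\le\|\overline G\|_2\|H_q1_{\{G^2>\beta\}}\|_2$ and (4.3). In case (b), take $p>1$ close to $1$. Hölder's inequality and Karamata's theorem bound $\|\overline G\|_p$ if $\kappa>1$, and $\|G_j\|_p$ if $\kappa\le1$, by $C\sqrt\beta N^{-1/p}$. Moreover $\|G_j\|_2^2\ge c\beta/N$.

Hence $\omega_1\delta_j^2=o(\|G_j\|_2^2)$. Also $c_{q_0}(G_j)\to c_{q_0}$ when $q_0<\infty$, and $\operatorname{Var}G_j\asymp\|G_j\|_2^2$. With (4.3), this gives (i), and also
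$$\|G_j-P\|_\gamma^2\le C\|\Pi_{\ge L}G_j\|_2^2+o(\sqrt n\,\sigma_j),$$
with $C$ independent of $L$. In case (a), (ii) follows because $G_j\to G$ in $L^2$ and $\sqrt n\,\sigma_j\ge c$. In case (b), it follows from
$$\|G_j\|_2^2=o(\omega_{q_0}+\sqrt n\,\beta/N). \tag{5.9}$$
Indeed, $\|G_j\|_2^2\asymp\beta/N$ if $\kappa<2$. If $\kappa=2$, both of these quantities are $N^{o(1)}$, while $\omega_{q_0}$ is a positive power of $\gamma$.

By (4.1), $\gamma^{-rD/2}\lambda_p\le C(\omega_{u+p}\omega_{u'+p})^{1/2}$ when $u+u'=r$. Therefore
$$\gamma^{-rD/2}|\mathbf b_r^*(G_j)-\mathbf b_r^*(G)|\le C(\omega_1v_j)^{1/2}\delta_j,\qquad 0\le r\le1/D. \tag{5.10}$$
Since $\gamma^{rD/2}\tau_r\le Cn^{-D/2}$ for $r\ge1$ (see (6.1)), (5.8) gives (iii).

For (iv), note that $b_2^*(G)\sim c_{q_0}^2\lambda_{q_0-1}/(q_0-1)!$. Since $H_2\ge-1$, (4.5) gives $e_2(G_j)\ge-C\|G_j\|_2^2$. By (iii),
$$\tau_2b_2(G_j)\ge cn^{-D}\omega_{q_0}-C\tau_2\|G_j\|_2^2-o(\sigma_j).$$
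The middle term is $o(n^{-D}\omega_{q_0})$ in case (a) and $o(\beta/N)$ in case (b). Thus $n^{-D}\omega_{q_0}=O(\sigma_j)$, and $D<1/2$. ∎

**Lemma 5.5.** *Suppose in addition that $G\in L^p$ for all $p<\kappa$, where $0<\kappa<4$. For some $c>0$ and all $1\le r\le1/D$,*
$$\tau_r\mathbf b_r(G_j)=\tau_r\big(\mathbf b_r^*(G)+\mathbf e_{j,r}\big)+o(v_j/\sqrt n)+O(N^{2/\kappa-1-c}),$$
*where $\mathbf e_{j,r}$ is bounded, and $\mathbf e_{j,1}=0$ if $q_*=\infty$. If $\kappa>2$, then also*
$$\mathbb E\mathbf S_j-\boldsymbol\mu_j=\|\mathbf a\|^2\,\mathbb E\overline G^2+o(v_j/\sqrt n)+O(N^{2/\kappa-1-c}).$$

*Proof.* By (3.1), $\beta\le N^{2/\kappa+o(1)}$. If $\kappa\le2$, Hölder's inequality and (4.5) give $|\mathbf e_r(G_j)|\le N^{2/\kappa-1+o(1)}$. As $\tau_r\le CN^{-D/2}$, we may take $\mathbf e_{j,r}=0$.

If $\kappa>2$, take $\mathbf e_{j,r}=\mathbf e_r(G)$, which is bounded. Parseval's identity for $xG$ and $G$ gives $c_1(G^2)=\sum_p\chi_{1,p}(G)$. So $\mathbf e_1(G)=0$ when $q_*=\infty$.

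Put $g=G+G_j$ and $\kappa'=\kappa/(\kappa-1)>4/3$. Then $\mathbf e_r(G)-\mathbf e_r(G_j)=\mathbf e_r(g,\overline G)$. We claim that, for some $p\in(4/3,\kappa')$,
$$\mathbf e_r(g,\overline G)=\|\mathbf a\|^2c_r(\overline G^2)/r!+O(\|\overline G\|_p).$$
We have $|c_q(\overline G)|\le3^{q/2}\sqrt{q!}\,\|\overline G\|_{4/3}$. This controls the finite sum in (4.4), and the series at all lags where $|\rho|\le1/2$.

At each of the finitely many other lags, $\sum_{i\ge0}\chi_{r,i}\rho^i$ is the sum of the coefficients of $\Pi_r[g(X_s)\overline G(X_t)]$. It is therefore $O(\|g(X_s)\overline G(X_t)\|_{1+\epsilon})$ for any $\epsilon>0$. Since $(\kappa-1)(\kappa'-1)=1>\rho_*^2$, (A.1) bounds this by $C\|g\|_{p_1}\|\overline G\|_p$ for small $\epsilon$ and suitable $p_1<\kappa$, $p<\kappa'$. This proves the claim.

By Hölder's inequality and (4.3), $\|\overline G\|_p\le N^{1/\kappa-1/p+o(1)}=O(N^{2/\kappa-1-c})$ and $|c_r(\overline G^2)|\le N^{2/\kappa-1+o(1)}$. Lemma 5.4(iii) now gives the first assertion. For the second, take $r=0$ and use (5.10), noting that $\delta_j\le\|\overline G\|_2N^{-1/2+o(1)}\le CN^{-1/2}$. ∎

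## 6. Leading terms

### 6.1. The Hermite and Gaussian terms

**Proposition 6.1.** *The vector $(Z_{j,r}/\tau_r)_{1\le r\le1/D}$ converges in law to $(Z_r)$. Let $P$ be a fixed polynomial of Hermite rank $q_0$, with $q_0=1$ or $q_0\ge1/D$. Then $\sqrt n\,\mathbf V(P)/\omega_{q_0}$ merges with the centered Gaussian vector of covariance $n\Gamma_j(P)/\omega_{q_0}^2$, and it is asymptotically independent of $(Z_{j,r}/\tau_r)$.*

*Proof.* *Step 1: the Hermite variables.* The sequence $\zeta_k=\gamma^{D/2}\overline X_k$ has spectral density
$$\varphi_j(\lambda)=\gamma^{-2d}\sum_x\frac{\sin^2(\lambda/2)}{\gamma^2\sin^2(x/2)}f(x),$$
where the sum is over $x\in(-\pi,\pi]$ with $\gamma x\equiv\lambda$ modulo $2\pi$. The terms other than $x=\lambda/\gamma$ add up to $O(\lambda^2)$. Hence $\varphi_j\asymp f_0$, and $\varphi_j(\lambda_j)/f_0(\lambda_j)\to f^*(0)$ whenever $0\ne\lambda_j\to0$. In particular,
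$$\Big\|\sum_kx_k\zeta_k^{\otimes i}\Big\|^2\le C\omega_i(n)|x|^2,\qquad\tau_r^2\asymp\|Z_{j,r}\|_2^2\asymp\gamma^{-rD}\omega_r(n)/n. \tag{6.1}$$

The variables $N^{rD/2}Z_{j,r}$ have the joint law of the multiple integrals with kernels
$$\frac1n\sum_ke^{ik(u_1+\dots+u_r)/n}\prod_in^{-d}\varphi_j(u_i/n)^{1/2}1_{\{|u_i|<\pi n\}}.$$
Let $rD<1$. With $f_0$ in place of $\varphi_j$, these kernels converge pointwise and in norm, hence in $L^2$, to the kernel of $Z_r$; this is the classical computation of [9]. Ours differ from them by bounded factors that tend pointwise to $f^*(0)^{r/2}$. This gives joint convergence.

If $rD=1$, then $\sum_k\zeta_k^{\otimes r}$ has norm of order $(n\log n)^{1/2}$. By (6.1), its nontrivial flattenings have operator norm $O(\sqrt n)$. The criterion in Appendix A gives asymptotic normality and independence from the lower orders.

*Step 2: $q_0=1$.* By (5.4) and Lemma 5.2, we may replace $P$ by $c_1H_1$. The kernel of $V^{(1,1,0)}$ is $n^{-1}\sum_kf_k^{(1)}\otimes f_k^{(1)}$, and the covariance is exactly $\Gamma_j(H_1)$. Let $K$ be this kernel multiplied by $\sqrt n/\omega_1$. The bound preceding (5.3) gives $\|K\|_{\rm op}\le Cn^{-1/2}$.

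It remains to check the double contraction of $K$ with the normalized kernel of $Z_{j,r}$, for $2\le r\le1/D$. Since $\langle K,\zeta_k^{\otimes2}\rangle=O(n^{-1/2})$, its squared norm is at most $C\omega_{r-2}(n)/(n\omega_r(n))$ by (6.1). This tends to zero, and Appendix A applies.

*Step 3: $q_0\ge1/D$.* By Lemma 5.2, only the terms with $p=0$ matter. Their kernels are $n^{-1}K$, where $K=\sum_kf_k^{(q)}\otimes f_k^{(q')}$ and $q,q'\ge q_0\ge2$. Put
$$\nu_h=\sum_{x\in I_h-I_0}|\rho(x)|^{q_0}.$$
By Lemma 8.1, any $i$ of these numbers have sum at most $C\omega_{q_0}\log(ei)$. So the $i$-th largest satisfies
$$\nu_{(i)}\le C\omega_{q_0}\log(ei)/i. \tag{6.2}$$

Consider a nontrivial flattening of $K$, with $u$ factors of $f^{(q)}$ and $u'$ factors of $f^{(q')}$ on one side. Put $\theta=u/q+u'/q'\in(0,2)$. By Schur's test, Hölder's inequality and (6.2), the Gram matrix of the vectors $e_s^{\otimes u}\otimes e_t^{\otimes u'}$, indexed by $k<n$ and $s,t\in I_k$, has norm at most
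$$C\gamma^{2-\theta}\sum_{|h|<n}\nu_h^\theta\le C\gamma^{2-\theta}\omega_{q_0}^\theta\,n^{(1-\theta)_+}\log^3n .$$
The other side obeys the same bound with $2-\theta$ in place of $\theta$. The coefficients $a_k(s)a_k(t)$ are $O(1/\gamma)$. Thus
$$\|K\|_{\rm op}\le C\omega_{q_0}n^{|1-\theta|/2}\log^3n=o(\omega_{q_0}\sqrt n).$$
Since $q+q'>1/D$, Appendix A gives both normality and independence.

To identify the covariance, expand it as a sum over $k,k'$ and over pairings of tensor factors. The pairings that match each $f_k$ entirely with one $f_{k'}$ give exactly $\Gamma_j(P)$.

Any other pairing splits one of the two tensors $f_k$. By (5.2) and (4.1), it contributes $o(\omega_{q_0}^2)$, uniformly in $k,k'$. It also contributes at most $C\nu_{k-k'}^2$. Indeed, it involves a product
$$|\rho(s-s')|^{i_1}|\rho(t-t')|^{i_2}|\rho(s-t')|^{i_3}|\rho(t-s')|^{i_4}$$
with $i_1\wedge i_2+i_3\wedge i_4\ge q_0$, and this is at most $|\rho(s-s')\rho(t-t')|^{q_0}+|\rho(s-t')\rho(t-s')|^{q_0}$. By (6.2) and dominated convergence, these pairings contribute $o(n\omega_{q_0}^2)$ in total. ∎

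### 6.2. The diagonal term

**Proposition 6.2.** *Let $\phi_t$, $t\in T$, be uniformly bounded functions, depending on $j$, such that*
$$\max_t\|\phi_t\|_2=O(N^{-1/2}),\qquad\max_t|c_q(\phi_t)|=o(N^{-1/2})\ \text{ for each }q\ge0 .$$
*Let $\Psi_j$ lie in a fixed finite sum of chaoses and be bounded in $L^2$. With $\Lambda_j=\sum_t\Pi_{\ge r_0}\phi_t(X_t)$,*
$$\mathbb Ee^{i(\Lambda_j+\Psi_j)}-\mathbb Ee^{i\Psi_j}\prod_t\mathbb Ee^{i(\phi_t-\mathbb E\phi_t)}\to0 .$$

*Proof.* Choose $L_j\to\infty$ so slowly that $\max_t\|\Pi_{<L_j}\phi_t\|_k=o(N^{-1/2})$ for every $k$. Put $F_t=\Pi_{\ge L_j}\phi_t$. Then $\Lambda_j-\sum_tF_t(X_t)\to0$ in $L^2$, and $\mathbb E|F_t|^k\le C_k/N$ for $k\ge2$.

By Lemma 8.3, each moment of $\sum_tF_t(X_t)$ differs by $o(1)$ from that of $\sum_tF_t(\xi_t)$. By Rosenthal's inequality, the latter sum differs by $o(1)$ in every $L^k$ from $\sum_t(\phi_t(\xi_t)-\mathbb E\phi_t)$. This last sum has uniformly bounded exponential moments, so its limit laws are determined by their moments. This proves the case $\Psi_j=0$.

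Let $X'=X/2+\sqrt3X''/2$, where $X''$ is an independent copy of $X$. The family $(X_t,X_t')_t$ is regular in the sense of Section 8. The same argument, applied to $\Lambda_j(X)-\Lambda_j(X')$, gives
$$\sum_{q\ge1}2^{-q}\|\Pi_qe^{i\Lambda_j}\|_2^2=\mathbb Ee^{i\Lambda_j(X)-i\Lambda_j(X')}-|\mathbb Ee^{i\Lambda_j}|^2\to0 .$$
So $\Pi_qe^{i\Lambda_j}\to0$ for each $q\ge1$. On the other hand, $\sum_qq\|\Pi_qe^{i\Psi_j}\|_2^2$ is the mean square of the Malliavin derivative of $\Psi_j$, which is bounded. The covariance of $e^{i\Lambda_j}$ and $e^{i\Psi_j}$ therefore tends to zero. ∎

The hypotheses hold in particular when $|\phi_t|\le C1_{\{G^2>\beta\}}$, for then $|c_q(\phi_t)|\le N^{-1+o(1)}$. As $\|\sum_{t\in T}x_tH_q(X_t)\|_2^2\le CN^{2-D}\max_tx_t^2$ for $q\ge1$, we also have in this case
$$\sum_t\Pi_{<r_0}\phi_t(X_t)=\sum_t\mathbb E\phi_t+o_P(1). \tag{6.3}$$
Taking $\phi_t=\theta1_{\{G^2>\beta\}}$ shows that the number of large values merges with a binomial variable of bounded mean. Hence
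$$\liminf_j\mathbb P\big(\overline G(X_t)=0\text{ for all }t\in T\big)>0. \tag{6.4}$$

### 6.3. The large values

**Proposition 6.3.** *We have $\mathbf S_j=\mathbf S(G_j)+\mathbf J_j+o_P(1)(\sigma_j+|\mathbf J_j|)$.*

*Proof.* We first record the bound
$$\|W_k(g)\|_6^2\le C\big(v(g)+\gamma^{-2/3}\|g\|_6^2\big). \tag{6.5}$$
For $\Pi_{<L}g$ it follows from hypercontractivity. For $R=\Pi_{\ge L}g$ with $L$ large and fixed, apply Lemma 8.3 and Rosenthal's inequality, with $\gamma$ in place of $N$, to
$$F_t=a_k(t)R/(\|R\|_2+\gamma^{-1/3}\|R\|_6).$$

Fix $\epsilon\in(0,1)$ and let $E=\{G^2>\epsilon\beta\}$. By (A.1),
$$\mathbb P(X_s\in E,\ X_t\in E)\le\mathbb P(E)^{2/(1+|\rho(s-t)|)}.$$
This is $O(N^{-2})$ when $|\rho(s-t)|\le1/\log N$. There are $O(\log^{p_0}N)$ other nonzero lags, and for them it is $O(N^{-2/(1+\rho_*)})$. So, with probability tending to one, no block $I_k$ contains two visits to $E$.

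On this event, $S(\overline G)=J_j$. Moreover, $W_k(G_j)=W_k(g)$ with $g=G1_{E^c}$ whenever $I_k$ contains a large value. Let $\Omega_k$ be the event that it does. By Cauchy–Schwarz,
$$|S(G_j,\overline G)|\le(J_jR_j)^{1/2},\qquad R_j=\frac1n\sum_k1_{\Omega_k}W_k(g)^2 .$$

We have $\mathbb P(\Omega_k)\le C/n$ and $\|g\|_6^6\le C\epsilon\beta^3/N$. The function $G_j-g$ is bounded by $\sqrt\beta\,1_E$. For $p>1$ close to $1$, it follows that
$$v(G_j-g)\le C(\omega_1\|G_j-g\|_p^2+\|G_j-g\|_2^2)\le C_\epsilon\beta/N.$$
Hölder's inequality and (6.5) now give
$$\mathbb ER_j\le C_\epsilon n^{-2/3}(v_j+\beta/N)+C\epsilon^{1/3}\beta/N\le\big(C\epsilon^{1/3}+o(1)\big)\sigma_j .$$
Since $(J_jR_j)^{1/2}\le(R_j/\sigma_j)^{1/2}(\sigma_j+J_j)$ and $\epsilon$ is arbitrary, the result follows. ∎

## 7. Proofs of Theorems 3.1–3.4

### 7.1. Proof of Theorem 3.1

Put $\widehat{\mathbf S}_j=\mathbf S(G_j)+\mathbf J_j$. By (4.2), (4.3), Proposition 5.3 and Lemma 5.4, we have $\mathbf S(G_j)-\boldsymbol\mu_j=O_P(\sigma_j)$.

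*Step 1: if $|\theta_j|\le C/\sigma_j$, then $\mathbb Ee^{i\langle\theta_j,\widehat{\mathbf S}_j\rangle}-\mathbb Ee^{i\langle\theta_j,\widetilde{\mathbf S}_j\rangle}\to0$.*

Let $y_t=\langle\theta_j,\mathbf w_t\rangle$. Let $\phi_t'$ be $y_t\overline G^2$ reduced modulo $2\pi$ to $(-\pi,\pi]$, and put $\phi_t=y_tG_j^2+\phi_t'$. Since $|y_t|\le C/\beta$, these functions are uniformly bounded, and $\|\phi_t\|_2=O(N^{-1/2})$ by (4.3).

Since $\sigma_j\ge cn^{-1/2}$, we also have $|y_t|=o(N^{-1/2})$. For fixed $M$,
$$|c_q(y_tG_j^2)|\le|y_t|M\|H_q\|_1+CN^{-1/2}\|H_q1_{\{G^2>M\}}\|_2 .$$
Letting $j$ and then $M$ tend to infinity verifies the hypotheses of Proposition 6.2.

Take $P$ as in Section 5.2 and put $\Psi_j=\langle\theta_j,\sum_r\mathbf b_r(G_j)Z_{j,r}+\mathbf V(P)\rangle$. By (4.2) and (6.3), modulo $2\pi$,
$$\langle\theta_j,\widehat{\mathbf S}_j-\boldsymbol\mu_j\rangle=\Psi_j+\Lambda_j+\sum_t\mathbb E\phi_t'+\langle\theta_j,\mathbf V(G_j)-\mathbf V(P)\rangle+o_P(1).$$
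By Proposition 5.3 and Lemma 5.4(ii), the fourth term tends to zero in $L^2$ when $j\to\infty$ and then $L\to\infty$. By (5.3), so does $\sigma_j^{-2}|\Gamma_j(G_j)-\Gamma_j(P)|$.

Proposition 6.2 factors the characteristic function of the first three terms. Since $\phi_t\equiv y_tG^2$ modulo $2\pi$, the factor coming from $\Lambda_j+\sum_t\mathbb E\phi'_t$ is $\mathbb Ee^{i\langle\theta_j,\mathbf U_j\rangle}$.

Proposition 6.1 identifies the factor $\mathbb Ee^{i\Psi_j}$ when $q_0=1$ or $1/D\le q_0<\infty$. When $1<q_0<1/D$, both $\|\mathbf V(P)\|_2$ and $|\Gamma_j(P)|^{1/2}$ are $o(\sigma_j)$ by Lemma 5.4(iv). When $q_0=\infty$, we have $P=0$. In these two cases only the first assertion of Proposition 6.1 is needed.

*Step 2: the equivalence when $\sigma_j=O(s_j)$.*

By Step 1 and Lévy's continuity theorem, the equivalence holds with $\widehat{\mathbf S}_j$ in place of $\mathbf S_j$. Suppose that either $(\mathbf S_j-\mathbf m_j)/s_j$ or $(\widehat{\mathbf S}_j-\mathbf m_j)/s_j$ is tight. On the event in (6.4), both $\mathbf S_j$ and $\widehat{\mathbf S}_j$ equal $\mathbf S(G_j)$. Therefore $\mathbf m_j-\boldsymbol\mu_j=O(s_j)$. Proposition 6.3 then shows that $\mathbf J_j/s_j$ is tight, and hence that $\mathbf S_j-\widehat{\mathbf S}_j=o_P(s_j)$.

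*Step 3: tightness of either sequence forces $\sigma_j=O(s_j)$.*

Otherwise, $s_j/\sigma_j\to0$ along a subsequence. Step 2, applied with the normalization $\sigma_j$, shows that $(\widetilde{\mathbf S}_j-\mathbf m_j)/\sigma_j\to0$ in probability. The characteristic function of each of the three independent terms, divided by $\sigma_j$, then tends to $1$ in modulus, locally uniformly.

The $Z_r$ are orthogonal, so $|\mathbf b_r(G_j)|\tau_r=o(\sigma_j)$. The trace of $\Gamma_j(G_j)$ is at least $2v_j^2/n$, so $v_j/\sqrt n=o(\sigma_j)$. Thus $\sigma_j\sim\beta/N$, which implies $\beta^2/N\to\infty$.

By (2.1), at least $cN$ of the weights $w_t$ of a given component exceed $c/N$. Symmetrization therefore gives
$$N\,\mathbb E\min\big(1,(G^2(\xi_0)-G^2(\xi_1))^2/\beta^2\big)\to0 .$$
Choose $M$ with $\mathbb P(G^2\le M)\ge1/2$, and restrict the expectation to $G^2(\xi_1)\le M$ and $G^2(\xi_0)\ge2M$. We get
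$$N\mathbb E\min(1,G^4/\beta^2)\le o(1)+4M^2N/\beta^2\to0,$$
contrary to (3.1). ∎

### 7.2. Proof of Theorem 3.2

(a) By Theorem 3.1, we may use $\widetilde{\mathbf S}_j$, and $\sigma_j=O(s_j)$. Along a further subsequence, the normalized Hermite coefficients and the Gaussian covariance converge. The variables $\mathbf w_tG^2(\xi_t)/s_j$ are independent, nonnegative and uniformly infinitesimal, because $Ns_j\ge c\beta\to\infty$. Any limit of their shifted sums is infinitely divisible, with Lévy measure on $[0,\infty)^m$. We absorb $\mathcal N_j$, and $Z_{1/D}$ if present, into $\mathbf U$.

(b) For the Haar filters, $\|a\|^2=1$, and $w_t=1/N$ at $N$ points. For fixed $G$, $(n_j)$ and $(s_j)$, the set of attainable limits is closed under weak limits and translations. It therefore suffices to attain a countable family of targets $(z,\nu)$. Here $z$ is rational, and $U$ is compound Poisson with a nonzero, finitely supported, rational Lévy measure $\nu$ on $(0,\infty)$. List the targets so that each occurs infinitely often. Put $R=\lfloor1/D\rfloor$, set $z_R=0$ if $RD=1$, and fix $\vartheta<1/2$ larger than $rD/2$ for all $r<1/D$. Take $s_j=N^{-\vartheta}$.

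*Building blocks.* By Lyapunov's convexity theorem, any interval carries a function of constant modulus and rank at least $p_0+R$. For functions $g$ of this rank, let $b^{(j)}(g)=(b_r(g))_{1\le r\le R}$. The autocorrelations of $a$ are bounded by $1$ and tend to $1$ at each lag. Hence (2.2) gives a limit $b^{(\infty)}$ with
$$|b^{(j)}(g)-b^{(\infty)}(g)|\le o(1)\|g\|_2^2,$$
uniformly in $g$. Let $x_l,\pi_l$, $0\le l\le R$, be the nodes and weights of Gaussian quadrature for $\mathcal N(0,1)$.

*Construction.* Start with $G^{(0)}=0$. All pieces will have disjoint compact supports avoiding the nodes, and all partial sums will stay in a fixed ball of $L^2$. At stage $i$, suppose that $G^{(i-1)}$ is bounded and that $|b^{(\infty)}(G^{(i-1)})|\le4\cdot2^{-i}$. Choose $j$, larger than at the previous stage, so that $|b^{(j)}-b^{(\infty)}|\le2^{-i-1}$ on that ball.

Let $k_l$ be a building block of norm $1$ on a very short interval very close to $x_l$. For $|y|\le7\cdot2^{-i}$, set
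$$g_y=\sum_l\Big[\pi_l\Big(M2^{-i}+\sum_{r=1}^Ry_rH_r(x_l)\Big)\Big]^{1/2}k_l .$$
The constant $M$ is chosen so that the inner parenthesis is always at least $2^{-i}$. Note that $\|g_y\|_2^2=M2^{-i}$.

As the intervals shrink, $k_l\to0$ weakly and $c_r(k_l^2)\to H_r(x_l)$. By (2.2), dominated convergence and the exactness of the quadrature,
$$b^{(j)}(G^{(i-1)}+g_y)=b^{(j)}(G^{(i-1)})+y+o(1),$$
uniformly in $y$. Fix the intervals so that the error is at most $2^{-i}$. By Brouwer's theorem, the left side then takes every value of norm at most $2^{-i}$.

Next take $n_j$ very large, and choose $y$ so that $b_r(G^{(i-1)}+g_y)=z_rs_j/\tau_r$ for all $r$. This is possible because these numbers tend to zero as $n_j\to\infty$.

For each atom $x$ of $\nu$, add a building block with square $Ns_jx$ on an interval of probability $\nu(\{x\})/N$. Place these intervals in a free compact interval chosen before $n_j$. The new blocks have total squared norm $O(s_j)$. For $n_j$ large, this is at most $2^{-i}$, and they change $b^{(\infty)}$ by at most $2^{-i-1}$. The result is $G^{(i)}$, and it satisfies the induction hypothesis.

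Put $\beta=Ns_j\min(\operatorname{supp}\nu)/2$. By enlarging $n_j$, we ensure that
$$N\sup|G^{(i-1)}+g_y|^4\le\beta^2/i,\qquad n^{-1/2}\,\mathbb ES(G^{(i-1)}+g_y)\le s_j/i.$$
We also require that all later pieces have square larger than this $\beta$ and live on a set of probability at most $1/(iN)$. This holds if later intervals are short enough and later $n_j$ are large enough. For indices $j$ not used in the construction, take $n_j=j$.

*Conclusion.* The function $G=\lim G^{(i)}$ lies in $L^2$. Along the stages with a given target, (3.1) holds and $G_j=G^{(i-1)}+g_y$. The Hermite part of $\widetilde S_j$ is then $s_j\sum z_rZ_r$, and the Gaussian part is $o_P(s_j)$. Finally, $U_j/s_j$ converges to the compound Poisson law with Lévy measure $\nu$. Theorem 3.1 concludes. ∎

### 7.3. Proof of Theorems 3.3 and 3.4

We first show that, for $G$ of type I or II, the two random terms below can be coupled so that
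$$\sum_r\mathbf b_r^*(G)\tau_rZ_r+\mathcal N_j=\mathbf M_j+o_P(u_j+\beta/N). \tag{7.1}$$

A pair of indices $(q,q')=(u+p,u'+p)$ contributes a multiple of $c_qc_{q'}\boldsymbol\lambda_p\tau_r$. By (4.1) and (6.1), this is $O((\omega_q\omega_{q'}\omega_r(n)/n)^{1/2})$.

If $q_*=1$, the term $p=r=1$ dominates all the others. Otherwise there are three groups of terms.

- For $r=1$, the terms come from consecutive indices, and $p=q_*$ dominates if it is finite.
- If one index is $1$, then $p=1$, and the pair $(1,\bar q)$ dominates.
- If $r\ge2$ and both indices are at least $\bar q$, then $q=q'=\bar q$, $r=2$ dominates, because $2D\le\bar qD<1$.

By (B.2), the dominant terms are the Hermite terms of $\mathbf M_j$. They cannot cancel, since those involving the same $Z_r$ have different orders.

For the Gaussian term, $v(G_j-c_1H_1)\le C(\omega_{\bar q}+\|G_j\|_2^2)$. This is $o(\sqrt n(u_j+\beta/N))$, using (5.9) in case (b). Now (5.3) and (B.3) give (7.1). They are applicable because Lemma 5.4(i) gives $v_j/\sqrt n=O(u_j+\beta/N)$.

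The terms $\tau_r\mathbf e_{j,r}$ of Lemma 5.5 are $O(N^{-D/2})$ for type I and $O(N^{-D})$ for type II. In both cases this bound equals $N^{2/\kappa_*-1}$, and
$$N^{2/\kappa_*-1}=o(u_j),\qquad u_j\le C\gamma^2N^{2/\kappa_*-1}. \tag{7.2}$$

*Sufficiency in Theorem 3.3.* Under (3.3), $\beta=O(N^{2/\kappa_*})$ and $\mathbb E\overline G^2=O(N^{2/\kappa_*-1})$. Hence $\mathbf U_j=O_P(N^{2/\kappa_*-1})$. Lemma 5.5 with $\kappa=\kappa_*$, together with (7.1) and (7.2), gives
$$\widetilde{\mathbf S}_j-\mathbb E\mathbf S_j=\mathbf M_j+o_P(u_j).$$
Apply Theorem 3.1 along subsequences.

*Necessity in Theorem 3.3.* Let $\beta(N)$ solve $N\mathbb E\min(G^4/\beta^2,1)=1$. Then $\mathbb P(G^2>\beta(N))\le1/N$. If $\beta(N)=O(N^{2/\kappa_*})$ along the multiples of some fixed $\gamma_j$, then (3.3) holds.

So if (3.3) fails, each $j$ admits arbitrarily large $n_j$ with $\beta(N)\ge j\gamma^2N^{2/\kappa_*}$. By (7.2), $\sigma_j/u_j\to\infty$. Step 3 of Section 7.1 then excludes tightness.

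*Theorem 3.4.* Karamata's theorem gives (3.1) and $\beta=N^{2/\kappa+o(1)}$. By Lemma 5.5 and (7.1),
$$\widetilde{\mathbf S}_j-\boldsymbol\mu_j=\mathbf M_j+\mathbf U_j+o_P(u_j+\beta/N).$$
This also holds for $\kappa\le1$, where $\mathbf b_r^*(G)=0$ and $v_j\asymp\beta/N$.

By the classical stable limit theorem [10, XVII.5],
$$N\log\mathbb Ee^{iu(G^2-\mathbb EG_j^2)/\beta}\to\int_0^\infty\big(e^{iuy}-1-iuy1_{\{y\le1\}}\big)\frac{\kappa\,dy}{2y^{1+\kappa/2}},$$
locally uniformly in $u$. The bounded vectors $N\mathbf w_t$ are $\gamma$-periodic in $t$, apart from $O(\gamma)$ boundary values. By (2.1), $N^{-1}\sum_{t\in T}\delta_{N\mathbf w_t}$ converges to the image under $\mathbf w$ of Lebesgue measure on $(0,1)$. Thus $N\mathbf U_j/\beta\to\mathbf U$ in law, and Theorem 3.1 applies.

If $\kappa>2$, then $N\|\mathbf a\|^2\mathbb E\overline G^2/\beta\to\frac\kappa{\kappa-2}\int\boldsymbol\psi^2=\mathbb E\mathbf U$. Lemma 5.5 gives the last assertion. ∎

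## 8. Technical lemmas

A jointly Gaussian family of standard variables with correlations $\rho_{st}$ is called *regular* if two conditions hold. First, $\sup_s\sum_t|\rho_{st}|^{p_0}<\infty$. Second, for each $k$, the eigenvalues of the covariance matrices of $k$ distinct members are bounded away from zero. In particular, $\rho_*=\sup_{s\ne t}|\rho_{st}|<1$.

**Lemma 8.1.** *(i) For $p\ge2$ and every finite $E\subset\mathbb Z$, we have $\sum_{t\in E}|\rho(t)|^p\le C\omega_p(|E|)$. (ii) The sequence $X$ is regular.*

*Proof.* (i) Let $x^2=\sum_E\rho(t)^2$ and $Q(\lambda)=\sum_E\rho(t)e^{it\lambda}$. Then $x^2=\int fQ$, $|Q|\le|E|^{1/2}x$ and $\int|Q|^2=2\pi x^2$. Split the integral at $|\lambda|=1/|E|$ and use Cauchy–Schwarz on the outer part. This gives
$$x^2\le Cx\big(|E|^{1/2-D}+\omega_2(|E|)^{1/2}\big),$$
which is the case $p=2$. It says that $(\rho(t)^2)$ is weakly majorized by $(Ci^{-2D})$. Applying the increasing convex function $y^{p/2}$ gives the general case.

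(ii) Summability follows from (i). Given a sequence of $k$-point sets, extract a subsequence on which each difference of two points is constant or tends to infinity. As $\rho(t)\to0$, the covariance matrices converge to a block diagonal matrix. Each block is the covariance matrix of distinct $X_t$. It is nonsingular because $f>0$ on an interval. ∎

**Lemma 8.2.** *Split at most $k$ members of a regular family into groups, so that absolute correlations between different groups are at most $\theta$. Let $\Phi_i$ be a function of the $i$-th group, and let $1<p\le2$. If $\theta$ is small enough, then:*

*(i) $|\mathbb E\prod\Phi_i-\prod\mathbb E\Phi_i|\le C\theta\prod\|\Phi_i\|_p$;*

*(ii) $|\mathbb E\Phi_1\Phi_2|\le(C\theta)^L\|\Phi_1\|_2\|\Phi_2\|_p$ whenever $\Pi_{<L}\Phi_1=0$.*

*Proof.* (i) Let $\ell$ be the density of the true law with respect to the law that makes the groups independent. By regularity, $|\log\ell(x)|\le C\theta(1+|x|^2)$. So $\|\ell-1\|_{p'}\le C\theta$, where $p'$ is the conjugate exponent. Apply Hölder's inequality under the product law.

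(ii) Conditioning on the second group is the second quantization of the projection from the first span to the second. This projection has norm at most $C\theta$. Factor out the Ornstein–Uhlenbeck operator with parameter $(p'-1)^{-1/2}$, which contracts $L^2$ into $L^{p'}$. The remaining operator has norm at most $(C\theta)^L$ on the chaoses of order at least $L$. ∎

**Lemma 8.3.** *Let $(X_t)_{t\in T}$ be regular, with $|T|\le CN$, and let $k\ge2$. Let $F_t$ have rank at least $L$ and satisfy $\mathbb E|F_t|^x\le C/N$ for $2\le x\le k$. If $L$ exceeds a constant depending only on $k$ and the regularity constants, then*
$$\Big|\mathbb E\Big(\sum_tF_t(X_t)\Big)^k-\mathbb E\Big(\sum_tF_t(\xi_t)\Big)^k\Big|\le C\big(N^{-c}+\rho_*^{L-p_0}\big).$$

*Proof.* Put
$$\epsilon=\min\big(1/3,(1-\rho_*)/k\big),\qquad\eta=\frac{\epsilon}{3kp_0},\qquad\eta'=\frac{\eta}{3kp_0}.$$
Choose $p>1$ with $k(1-1/p)\le\eta/3$ and $(k-2)p\le k$.

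Expand the power as a sum over tuples $(t_1,\dots,t_k)$. The *clusters* of a tuple are the components of the graph on $\{1,\dots,k\}$ whose edges are the absolute correlations above $N^{-\eta}$. There are $O(N^{l+k\eta p_0})$ tuples with $l$ clusters.

Suppose first that some index has correlation at most $N^{-\eta'}$ with all the others. By Lemma 8.2(ii), the term is $O(N^{-k-1})$ once $L\ge(k+1)/\eta'$. We discard these tuples. All remaining clusters have size at least two.

Let $\Phi$ be the product over a cluster of size $i$. If there are several clusters, then $ip\le k$, and Hölder's inequality gives $\|\Phi\|_p\le CN^{-1/p}$. If there is only one cluster, we use $p=1$ instead.

Suppose that $i\ge3$ and that the cluster contains two distinct points $s,t$. Put $x=ip$ and $x'=\max(2,x(1+\rho_*)/2)$. By (A.1),
$$\|F_s(X_s)F_t(X_t)\|_{x/2}\le CN^{-2/x'},\qquad\text{and}\qquad\frac2{x'}-\frac2x\ge\epsilon .$$
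Thus $\|\Phi\|_p\le CN^{-1/p-\epsilon}$. By Lemma 8.2(i), the tuples with such a cluster contribute $O(N^{\eta/3+k\eta p_0-\epsilon})=O(N^{-\epsilon/3})$.

In the remaining tuples, each cluster is either one repeated point or a pair of distinct points with correlation above $N^{-\eta'}$. There are $O(N^{l+\eta/3})$ such tuples with $l$ clusters. By Lemma 8.2(i), replacing the expectation by the product over clusters costs $O(N^{-\eta-l/p})$ for each tuple, hence $O(N^{-\eta/3})$ in total.

After this replacement, the tuples containing a pair contribute at most
$$\frac CN\sum_{s\ne t}|\rho_{st}|^L\le C\rho_*^{L-p_0}.$$
The others give the moment for independent variables, except for the terms in which two distinct repeated points have correlation above $N^{-\eta}$. These contribute $O(N^{\eta p_0-1})$. ∎

## Appendix A. Wiener chaos

The following facts can be found in [12, 16].

*Hypercontractivity.* On a fixed finite sum of chaoses, all $L^p$ norms are equivalent, and $\|H_q\|_p\le(p-1)^{q/2}\sqrt{q!}$ for $p\ge2$. Consequently $\|\Pi_rF\|_2\le C\|F\|_p$ for every $p>1$. Nelson's inequality for two functions states that
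$$\mathbb E|g(X_s)h(X_t)|\le\|g\|_{p_1}\|h\|_{p_2}\quad\text{if }p_1,p_2\ge1\text{ and }(p_1-1)(p_2-1)\ge\rho(s-t)^2. \tag{A.1}$$

*Product formula.* We have
$$\Pi_r[g(X_s)h(X_t)]=\sum_{u+u'=r}\ \sum_{p\ge0}\frac{c_{u+p}(g)c_{u'+p}(h)}{p!\,u!\,u'!}\rho(s-t)^p:\!X_s^uX_t^{u'}\!:\,. \tag{A.2}$$
This holds for polynomials. For $s\ne t$, it extends by density to $g,h\in L^p$ with $p>2$.

*Normality and independence.* Let $F_j$ and $F_j'$ be vectors of multiple integrals of fixed orders, bounded in $L^2$.

- Suppose that $K\otimes_iK\to0$ for each symmetric kernel $K$ of $F_j$ and each $0<i<\operatorname{ord}K$. Then $F_j$ merges with the Gaussian vector having the same covariance. This is the theorem of Nualart–Peccati and Peccati–Tudor; see [16].
- Suppose that $K\otimes_iK'\to0$ for all $i\ge1$ and all symmetric kernels $K$ of $F_j$ and $K'$ of $F_j'$. Then $F_j$ and $F_j'$ are asymptotically independent [15].

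If all nontrivial flattenings of a tensor tend to zero in operator norm, the same is true of its symmetrization $K$. Then $K\otimes_iK'\to0$ for every bounded $K'$ and every $0<i<\operatorname{ord}K$.

## Appendix B. The wavelet filters

The integers $\gamma_j$ tend to infinity and the filters $\mathbf h_j$ are real. Let $\mathbf a$ be the filter whose Fourier transform is the complex conjugate of $\gamma^{-K}(1-e^{-i\lambda})^{-K}\widehat{\mathbf h}_j(\lambda)$. We assume:

**(W-a)** $\mathbf h_j$ is supported in $[-A\gamma,A\gamma]$.

**(W-b)** For some $\alpha>1/2$ and some integer $M>K$,
$$|\widehat{\mathbf h}_j(\lambda)|\le C\gamma^{1/2}|\gamma\lambda|^M(1+\gamma|\lambda|)^{-\alpha-M},\qquad|\lambda|\le\pi .$$

**(W-c)** $\gamma^{-1/2}\widehat{\mathbf h}_j(\lambda/\gamma)\to\widehat{\mathbf h}_\infty(\lambda)$ locally uniformly, and no component of the limit vanishes identically.

**(W-d)** $|\mathbf a|\le C\gamma^{-1/2}$.

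Conditions (W-b) and (W-c) are those of [6], with zero phase. That paper asks for finite support in (W-a) and does not impose (W-d). Condition (W-d) follows from (W-b) when $\alpha+K>1$. All four conditions hold for the wavelets of [14], and for the Haar filters with $K=0$.

Since $M>K$, the filter $\mathbf a$ has zero sum and is supported in $[-A\gamma,A\gamma]$. Dominated convergence and Plancherel's theorem give (2.1), where $\widehat{\boldsymbol\psi}$ is the conjugate of $(i\lambda)^{-K}\widehat{\mathbf h}_\infty$. Define
$$\mathbf L_p=\int_{\mathbb R^p}|\widehat{\boldsymbol\psi}(u_1+\dots+u_p)|^2\prod_i|u_i|^{-2d}\,du\qquad(pD<1),$$
$$\Gamma_{\ell,\ell'}=4\pi f^*(0)^2\int_{-\pi}^{\pi}\Big|\sum_{l\in\mathbb Z}|\lambda+2\pi l|^{-2d}\big[\widehat\psi_\ell\overline{\widehat\psi_{\ell'}}\big](\lambda+2\pi l)\Big|^2d\lambda .$$
We use three facts:
$$\lambda_p\asymp\omega_p\quad\text{for each component, uniformly in }p\ge1, \tag{B.1}$$
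$$\boldsymbol\lambda_p\sim f^*(0)^p\,\mathbf L_p\,\gamma^{1-pD}\quad\text{if }pD<1, \tag{B.2}$$
$$n\gamma^{-4d}\,\Gamma_j(H_1)\to\Gamma. \tag{B.3}$$

To check them, write $\lambda_p=\int|\widehat a|^2f_p$, where $f_p$ is the $p$-fold periodic convolution of $f$. For $p$ so large that $\sum_{t\ne0}|\rho(t)|^p<1/2$, (B.1) follows from Schur's test. For the other $p$, the upper bound is (5.1). The lower bound follows from $f_p(\lambda)\ge c\,\omega_p(1/|\lambda|)$ near zero. This is obtained by induction, integrating $f(x)f_{p-1}(\lambda-x)$ over $2|\lambda|<x<c$.

For $pD<1$, we have $f_p(\lambda)\le C|\lambda|^{pD-1}$, and at zero $f_p$ is equivalent to $f^*(0)^p$ times the $p$-fold convolution of $|\lambda|^{-2d}$ on $\mathbb R$; see [5]. Dominated convergence gives (B.2).

Finally, by (W-b) and (W-c), the cross-spectral densities of $\gamma^{-d}\mathbf W_k(H_1)$ converge boundedly to $f^*(0)$ times the series in the definition of $\Gamma$. Parseval's identity gives (B.3).

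## References

[1] M. A. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. *Ann. Probab.* 22 (1994).

[2] J.-M. Bardet and D. Surgailis. Moment bounds and central limit theorems for Gaussian subordinated arrays. *J. Multivariate Anal.* 114 (2013).

[3] J.-M. Bardet and C. A. Tudor. A wavelet analysis of the Rosenblatt process: chaos expansion and estimation of the self-similarity parameter. *Stochastic Process. Appl.* 120 (2010).

[4] I. Benjamini, G. Kalai and O. Schramm. Noise sensitivity of Boolean functions and applications to percolation. *Publ. Math. IHÉS* 90 (1999).

[5] M. Clausel, F. Roueff, M. S. Taqqu and C. Tudor. Large scale behavior of wavelet coefficients of non-linear subordinated processes with long memory. *Appl. Comput. Harmon. Anal.* 32 (2012).

[6] M. Clausel, F. Roueff, M. S. Taqqu and C. Tudor. High order chaotic limits of wavelet scalograms under long-range dependence. *ALEA* 10 (2013), 979–1011. Statement numbers refer to arXiv:1201.4831.

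[7] M. Clausel, F. Roueff, M. S. Taqqu and C. Tudor. Wavelet estimation of the long memory parameter for Hermite polynomial of Gaussian processes. *ESAIM Probab. Stat.* 18 (2014), 42–76.

[8] M. Clausel, F. Roueff and M. S. Taqqu. Large scale reduction principle and application to hypothesis testing. *Electron. J. Stat.* 9 (2015), 153–203.

[9] R. L. Dobrushin and P. Major. Non-central limit theorems for non-linear functionals of Gaussian fields. *Z. Wahrsch. Verw. Gebiete* 50 (1979).

[10] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.

[11] L. Horváth and P. Kokoszka. Sample autocovariances of long-memory time series. *Bernoulli* 14 (2008).

[12] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

[13] D. Milesis and G. Zheng. $L^p$ maximal inequalities for Gaussian subordination with applications to Breuer–Major–Donsker principles. arXiv:2610.09404 (2026).

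[14] E. Moulines, F. Roueff and M. S. Taqqu. On the spectral density of the wavelet coefficients of long-memory time series with application to the log-regression estimation of the memory parameter. *J. Time Ser. Anal.* 28 (2007).

[15] I. Nourdin, D. Nualart and G. Poly. Strong asymptotic independence on Wiener chaos. *Proc. Amer. Math. Soc.* 144 (2016).

[16] I. Nourdin and G. Peccati. *Normal Approximations with Malliavin Calculus*. Cambridge University Press, 2012.

[17] A. Sly and C. Heyde. Nonstandard limit theorem for infinite variance functionals. *Ann. Probab.* 36 (2008).

[18] M. S. Taqqu. Law of the iterated logarithm for sums of non-linear functions of Gaussian variables that exhibit a long range dependence. *Z. Wahrsch. Verw. Gebiete* 40 (1977).
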